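\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\ \vskip 30pt
\centerline{\Large\bf A matrix concavity inequality for}
\vskip 5pt
\centerline{\Large\bf $f(\sum A_k)$ and $f(\sum \E_{k-1}A_k)$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 30pt\noindent {\small {\bf Abstract.} \vskip 5pt
Burkholder showed in 1973 that a non-negative concave function of a sum of non-negative random variables is dominated in mean by twice the same function of the sum of their conditional expectations. We determine what remains of this for positive $n$-by-$n$ matrices. For all non-negative concave functions $f,g$ that are continuous and vanish at $0$, and for every $n$, a scalar integral test gives the best constant in
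$$
\E\Tr f\Big(\sum A_k\Big)\le C\,\E\Tr g\Big(\sum \E_{k-1}A_k\Big)
$$
up to an absolute factor. Unlike subadditivity, this inequality does not pass to matrices with a dimension-free constant for all concave functions: if $f=g$ is bounded, the best constant lies between $n$ and $n+1$. We deduce a characterization of the concave functions satisfying Burkholder's inequality for noncommutative martingales, and a matrix Lenglart inequality whose logarithmic term is unavoidable.

\vskip 5pt\noindent
Mathematics Subject Classification: 15A45, 47A63, 60G42, 46L53}

\vskip 25pt\noindent {\large\bf 1. An inequality for conditioned sums}

\vskip 10pt
Matrices are complex and of size $n$, and $A\le B$ means that $B-A$ is positive semidefinite. Let $\CC$ be the set of non-zero continuous concave functions $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Such a function is non-decreasing, is positive on $(0,\infty)$, and satisfies $f(Kt)\le Kf(t)$ for $K\ge1$. Bourin and Uchiyama [4] proved that $\|f(\sum A_k)\|\le\|\sum f(A_k)\|$ for $f\in\CC$, $A_k\ge0$ and every symmetric norm. This removed the operator concavity assumed by Ando and Zhan [1]. The case of the trace,
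\begin{equation}\label{rot}
\Tr f(A_1+\dots+A_N)\le \Tr f(A_1)+\dots+\Tr f(A_N),
\end{equation}
is due to Rotfel'd; see the survey [5].

We ask whether concavity alone is still enough when the summands are random. Let $\F_0\subset\dots\subset\F_N$ be a filtration, with conditional expectations $\E_k$. Let $A_k\ge0$ be integrable and $\F_k$-measurable, and put
$$
B_k=\E_{k-1}A_k,\qquad X=A_1+\dots+A_N,\qquad S=B_1+\dots+B_N .
$$
Jensen's inequality and \eqref{rot} give $\E\Tr f(X)\le\sum\E\Tr f(B_k)$. One would like to keep the sum inside $f$. If $S$ is not random, as for independent summands, Jensen's inequality does this at no cost. If $n=1$, Burkholder [6] proved that it always costs at most a factor two:
$$
\E f(X)\le 2\,\E f(S)\qquad\text{for all } f\in\CC .
$$

For $f,g\in\CC$, let $C_n(f,g)$ be the least constant $C$ such that
\begin{equation}\label{main}
\E\Tr f(X)\le C\,\E\Tr g(S)
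\end{equation}
holds for all filtrations and all finite sequences as above. Put $C_\infty=\sup_nC_n$ and $C_n(f)=C_n(f,f)$. We shall compare these constants with quantities involving no matrices and no probability. For $c>0$ and $a\ge0$ let
$$
m_{c,a}(s)=\sup\Big\{\frac rx\,\big(f(x)-c\,g(r)-c\,a\big)_+\ :\ 0<r\le s,\ x>0\Big\}.
$$
Call $c$ {\it admissible} for $n$ if
\begin{equation}\label{test}
\int_0^t m_{c,\,g(t)/n}(s)\,\frac{ds}{s}\le c\,g(t)\qquad\text{for all }t>0,
\end{equation}
where $g(t)/\infty=0$. Let $\gamma_n(f,g)$ be the infimum of the admissible numbers, with $\inf\emptyset=\infty$. Our main result is the following.

\vskip 10pt\noindent
{\bf Theorem 1.1.} {\it Let $f,g\in\CC$ and $1\le n\le\infty$. Then
$$
\frac1{180}\,\gamma_n(f,g)\le C_n(f,g)\le 15\,\gamma_n(f,g).
$$}

\noindent
For instance, $C_n(f)$ is bounded for $f(t)=\log(1+t)$, but it is of exact order $n^{(1-\alpha)/2}$ for $f(t)=\log^\alpha(1+t)$, $0<\alpha<1$. The numbers $180$ and $15$ are not meant to be optimal, and we do not know the exact value of $C_n(f,g)$ in general. For the worst functions we can be more precise.

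\vskip 10pt\noindent
{\bf Theorem 1.2.} {\it For every $f\in\CC$ we have $C_n(f)\le n+1$. If $f$ is bounded, then
$$
n\le C_n(f)\le n+1 .
$$}

\noindent
Thus Burkholder's $2$ is the case $n=1$ of a constant that must grow with the dimension. Operator concavity does not prevent this, since the theorem applies to $t/(1+t)$.

The closest earlier results are sufficient conditions, stated for noncommutative martingales. Power functions were treated by Junge and Xu [7] and by Bekjan, Chen, Perrin and Yin [2]. Orlicz functions subject to power-type growth conditions were treated by Randrianantoanina, Wu and Zhou [10]. We know of no earlier necessary condition or counterexample. Only traces are considered here, because for the operator norm there is no dimension-free inequality even for diagonal matrices: take $A_1=n\,e_je_j^*$, with $e_j$ a random vector of the standard basis and $\F_0$ trivial, so that $B_1=I$.

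Section 2 contains the proofs. The upper bounds use decreasing predictable weights, the method applied to powers in [2]. Our weights are operator monotone functions built from $m_{c,a}$. The lower bounds come from a rank one process, and \eqref{rot} is what controls its conditioned sum. In Section 3 we turn to martingales.

\vskip 20pt\noindent {\large\bf 2. Proof of Theorems 1.1--1.2 and related results}

\vskip 10pt
We begin with the upper bounds. Write $X_k$ and $S_k$ for the partial sums of $X$ and $S$. All that we shall use is that $X_k$ is integrable and $\F_k$-measurable, and that
\begin{equation}\label{dom}
X_0=0,\qquad X_k\ge0,\qquad B_k\ge0,\qquad \E_{k-1}X_k=X_{k-1}+B_k .
\end{equation}

\vskip 5pt\noindent
{\bf Lemma 2.1.} {\it Let $W_0\ge W_1\ge\dots\ge W_N\ge0$, where $W_0$ is constant and $W_k$ is $\F_{k-1}$-measurable for $k\ge1$. Then
$$
\E\Tr W_NX_N\le\E\sum_{k=1}^N\Tr W_kB_k .
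$$}

\noindent{\bf Proof.} By \eqref{dom},
$$
\E\Tr W_kX_k=\E\Tr W_k(X_{k-1}+B_k)\le \E\Tr W_{k-1}X_{k-1}+\E\Tr W_kB_k .
$$
Add these inequalities. \qquad$\Box$

\vskip 10pt
We also need Klein's principle. If $Y,Z$ are Hermitian, with orthonormal eigenvectors $\xi_i$, $\zeta_j$ and eigenvalues $y_i$, $z_j$, then
\begin{equation}\label{klein}
\Tr u(Y)v(Z)=\sum_{i,j}|\langle \xi_i,\zeta_j\rangle|^2\,u(y_i)v(z_j).
\end{equation}
Hence a scalar inequality between sums of products $u(y)v(z)$ gives the corresponding trace inequality. In particular, if $q\ge0$ is non-increasing and $Q(t)=\int_0^tq$ is finite, then
\begin{equation}\label{tangent}
\Tr q(Z)(Z-Y)\le \Tr Q(Z)-\Tr Q(Y)
\end{equation}
for positive definite $Y,Z$.

Say that $q$ is {\it operator decreasing} if $q(Z)\le q(Y)$ whenever $Y\le Z$ are positive definite. By L\"owner's theorem [3, Chapter V], a real function on $(0,\infty)$ has this property if it extends analytically to $\mathbb C\setminus(-\infty,0]$ and maps the upper half-plane into the closed lower half-plane. The next lemma rests on the classical exponential representation of such functions.

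\vskip 10pt\noindent
{\bf Lemma 2.2.} {\it Let $m:(0,\infty)\to[0,\infty)$ be non-decreasing, with $m(s)/s$ non-increasing. There is an operator decreasing function $q$ such that
$$
m(s)\le s\,q(s)\le 4m(s),\qquad s>0 .
$$
It can be chosen so that the map $m\mapsto q$ preserves the pointwise order.}

\vskip 10pt\noindent{\bf Proof.}
If $m$ vanishes somewhere, it vanishes identically and we take $q=0$. Otherwise put $\rho(s)=m(s)/s$ and
$$
q(s)=2\exp\int_0^\infty\frac{\log\rho(su)}{(1+u)^2}\,du .
$$
This formula preserves order. The ratio $\rho(su)/\rho(s)$ lies between $1$ and $1/u$, and the integral of $|\log u|/(1+u)^2$ over each of $(0,1)$ and $(1,\infty)$ is $\log2$. Therefore $\rho\le q\le4\rho$.

Moreover, $\log\rho$ is locally Lipschitz, with derivative $-\eta(r)/r$ where $0\le\eta\le1$. The substitution $r=su$ and an integration by parts give
$$
\log\frac{q(s)}{q(1)}=\int_0^\infty\eta(r)\Big(\frac1{r+s}-\frac1{r+1}\Big)\,dr .
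$$
The right side is analytic off $(-\infty,0]$. For $\operatorname{Im}s>0$ its imaginary part lies in $[-\arg s,0]$, so L\"owner's theorem applies. \qquad$\Box$

\vskip 10pt
Each $m_{c,a}$ is non-decreasing. Also $m_{c,a}(s)/s$ is non-increasing, as one sees by replacing $r$ with $rs'/s$ when $s'<s$. Finally, $m_{c,a}$ decreases as $a$ increases.

\vskip 10pt\noindent
{\bf Proof of the upper bound in Theorem 1.1.}
Since $\gamma_n\le\gamma_\infty$, we may take $n$ finite. Let $c$ be admissible for $n$, and let $\lambda>0$. By \eqref{test},
$$
\int_0^tm_{c,\lambda/n}(s)\,\frac{ds}s\le c\,g(t)\qquad\text{whenever } g(t)\le\lambda .
$$
So $m_{c,\lambda/n}$ is finite near $0$, and hence everywhere. Let $q_\lambda$ be the function assigned to it by Lemma 2.2, and let $Q_\lambda(t)=\int_0^tq_\lambda$. Then $q_\lambda$ decreases as $\lambda$ increases, and
\begin{equation}\label{Q}
Q_\lambda(t)\le4c\,g(t)\qquad\text{whenever } g(t)\le\lambda .
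\end{equation}
Taking $r=s$ in the definition of $m_{c,a}$ gives
\begin{equation}\label{scalar}
f(x)\le c\,g(s)+c\lambda/n+x\,q_\lambda(s),\qquad x\ge0,\ s>0 .
\end{equation}

Fix $\varepsilon>0$. Put $T_k=S_k+\varepsilon I$ and $G_k=\Tr g(T_k)$, and let $\lambda_k$ be the least number $2^j$, $j\in\mathbb Z$, with $2^j\ge G_k$. These sequences are non-decreasing. The weights
$$
W_k=q_{\lambda_k}(T_k)
$$
satisfy the hypotheses of Lemma 2.1, because
$q_{\lambda_k}(T_k)\le q_{\lambda_{k-1}}(T_k)\le q_{\lambda_{k-1}}(T_{k-1})$.
From \eqref{scalar}, \eqref{klein} and $\lambda_N\le2G_N$ we get
\begin{equation}\label{end}
\Tr f(X_N)\le 3c\,G_N+\Tr W_NX_N .
\end{equation}

Next we estimate $\sum\Tr W_kB_k$ at a fixed point of the probability space. Split $\{1,\dots,N\}$ into the maximal intervals on which $\lambda_k$ is constant. Consider one of them, with value $\lambda$ and last element $l$. On this interval \eqref{tangent} telescopes. Every eigenvalue $t$ of $T_l$ satisfies $g(t)\le G_l\le\lambda$, so \eqref{Q} yields
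$$
\sum_{k\ge1:\ \lambda_k=\lambda}\Tr W_kB_k\le\Tr Q_\lambda(T_l)\le4c\,G_l .
$$
For the last interval, $G_l=G_N$. For the others, the numbers $G_l$ add up to at most $\lambda_N/2+\lambda_N/4+\dots\le2G_N$. Thus $\sum_k\Tr W_kB_k\le12c\,G_N$. With \eqref{end} and Lemma 2.1 this gives
$$
\E\Tr f(X_N)\le15c\,\E\,G_N\le15c\,\big(\E\Tr g(S)+n\,g(\varepsilon)\big).
$$
Let $\varepsilon\to0$. \qquad$\Box$

\vskip 10pt
The lower bounds come from the following process. We make a series of unlikely bets, with rapidly growing stakes, along a single unit vector. After each win we tilt this vector towards an unused direction. Every win leaves a large eigenvalue in $X$, whereas nearly all the stakes accumulate in one eigenvalue of $S$.

Fix a finite $n$, a number $t>0$ and an integer $N\ge1$. For $1\le i\le N$ let $b_i=4^{i-N}t$, and choose numbers $0<r_i\le b_i$ and $x_i\ge r_i$. Put
$$
p_i=r_i/x_i,\qquad w_i=b_i/p_i,\qquad \theta_i=\sqrt{r_i/b_i}.
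$$
Then $w_i\theta_i^2=x_i$ and $w_i\ge\max(b_i,x_i)$. Let $\beta_i$ be independent $\{0,1\}$-valued variables with means $p_i$, and let $\F_i=\sigma(\beta_1,\dots,\beta_i)$. Define $\delta_i\in\{0,1\}$ and $l(i)=\delta_1+\dots+\delta_i$ recursively, starting from $l(0)=0$. We set $\delta_i=\beta_i$ if
\begin{equation}\label{allowed}
l(i-1)<n\qquad\text{and}\qquad w_j\le w_i\ \text{ for all } j<i \text{ with }\delta_j=1,
\end{equation}
and $\delta_i=0$ otherwise. With $e_1,\dots,e_n$ the standard basis, let $v_1=e_1$ and
$$
v_{i+1}=\begin{cases}\sqrt{1-\theta_i^2}\;v_i+\theta_i\,e_{l(i)+1}&\text{if }\delta_i=1\text{ and }l(i)<n,\\[2pt] v_i&\text{otherwise.}\end{cases}
$$
In the first case $v_i$ belongs to the span of $e_1,\dots,e_{l(i)}$, so all the $v_i$ are unit vectors. Finally let
\begin{equation}\label{process}
A_i=\delta_iw_i\,v_iv_i^* .
\end{equation}
Since $v_i$ is $\F_{i-1}$-measurable and $\delta_i\le\beta_i$, we have $B_i\le b_iv_iv_i^*$.

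\vskip 10pt\noindent
{\bf Proposition 2.3.} {\it For the sequence \eqref{process} and all $f,g\in\CC$, at every point of the probability space,
\begin{equation}\label{small}
\Tr g(S)\le g(4t)+\sum_i\delta_i\,g(8r_i)
\end{equation}
and
\begin{equation}\label{large}
\Tr f(X)\ge\frac15\sum_i\delta_i\,f(x_i).
\end{equation}
If $l(N)=n$, then also $X\ge\frac14(\min_ix_i)\,I$.}

\vskip 10pt\noindent{\bf Proof.}
Put $v=v_{N+1}$ and $d_j=v_j-v_{j+1}$. Then $v_i=d_i+\dots+d_N+v$ and
$$
\|d_j\|^2\le2\delta_j\Big(1-\sqrt{1-\theta_j^2}\Big)\le2\delta_j\theta_j^2 .
$$
The Cauchy--Schwarz inequality gives
$$
v_iv_i^*\le\sum_{j=i}^N2^{j-i+1}d_jd_j^*+2^{N-i+1}vv^*,
$$
since the reciprocals of the coefficients add up to $1$. As $\sum_{i\le j}2^{j-i+1}b_i\le4b_j$, we obtain
$$
S\le\sum_ib_iv_iv_i^*\le4t\,vv^*+\sum_j4b_j\,d_jd_j^* .
$$
Each term on the right has rank at most one, and $4b_j\|d_j\|^2\le8\delta_jr_j$. So \eqref{small} follows from the monotonicity of $\Tr g$ and from \eqref{rot}.

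For the other assertions we may assume that $k=l(N)\ge1$. Let $i_1<\dots<i_k$ be the indices with $\delta_i=1$. Given $z\in\mathbb C^n$, put $y_l=v_{i_l}^*z$, so that $z^*Xz=\sum_lw_{i_l}|y_l|^2$. The coordinates of $z$ satisfy $z_1=y_1$ and
$$
\theta_{i_l}z_{l+1}=y_{l+1}-\sqrt{1-\theta_{i_l}^2}\;y_l,\qquad l<k .
$$
By \eqref{allowed} we have $w_{i_l}\le w_{i_{l+1}}$, and therefore
$$
x_{i_l}|z_{l+1}|^2=w_{i_l}|\theta_{i_l}z_{l+1}|^2\le2w_{i_{l+1}}|y_{l+1}|^2+2w_{i_l}|y_l|^2 .
$$
Add these inequalities and $x_{i_1}|z_1|^2\le w_{i_1}|y_1|^2$. The result is
$$
4X\ge\operatorname{diag}\,(x_{i_1},\,x_{i_1},x_{i_2},\dots,x_{i_{k-1}},\,0,\dots,0),
$$
with $k$ non-zero entries. This proves the last assertion, and it shows that $\sum_{l<k}f(x_{i_l})\le\Tr f(4X)\le4\Tr f(X)$. The largest eigenvalue of $X$ is at least $w_{i_k}\ge x_{i_k}$, so $f(x_{i_k})\le\Tr f(X)$. This gives \eqref{large}. \qquad$\Box$

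\vskip 10pt\noindent
{\bf Proof of the lower bound in Theorem 1.1.}
Suppose that \eqref{main} holds in a finite dimension $n$ with a finite constant $C$. We show that $c=180\,C$ is admissible for $n$. Applying \eqref{main} to a single constant matrix gives $f\le Cg$.

Fix $t>0$, and put $a=g(t)/n$ and $m=m_{c,a}$. We may assume that $m$ is not identically zero, so that it is positive everywhere. Fix $N$ and let $b_i=4^{i-N}t$. Choose any $r_i\in(0,b_i]$ and $x_i>0$ such that
$$
u_i:=f(x_i)-c\,g(r_i)-c\,a>0 .
$$
Then $x_i>r_i$, because $f\le Cg$. Apply \eqref{main} to the sequence \eqref{process}. By Proposition 2.3,
$$
\frac15\sum_i(\E\delta_i)f(x_i)\le C\Big(4g(t)+8\sum_i(\E\delta_i)g(r_i)\Big).
$$
Since $c\ge40\,C$, it follows that
\begin{equation}\label{gain}
\sum_{i=1}^N(\E\delta_i)(u_i+ca)\le20\,C g(t).
\end{equation}

Let $N'$ be the largest index in $\{1,\dots,N\}$ with $\sum_{j<N'}p_j\le n/3$, and let $i\le N'$. By Markov's inequality, the first condition in \eqref{allowed} fails with probability at most $1/3$. If $w_j>w_i$, then $p_j=b_j/w_j\le b_j/b_i$. So the second condition fails with probability at most $\sum_{j<i}b_j/b_i\le1/3$. Both conditions are independent of $\beta_i$, whence $\E\delta_i\ge p_i/3$. All terms of \eqref{gain} are non-negative, and we conclude that
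$$
\sum_{i\le N'}p_i(u_i+ca)\le60\,Cg(t).
$$
As $ca=180\,Cg(t)/n$, this implies $\sum_{i\le N'}p_i\le n/3$. By maximality, $N'=N$. Thus $\sum_{i\le N}p_iu_i\le60\,Cg(t)$. Take the supremum over the $r_i$ and $x_i$, and then let $N\to\infty$. Since $m$ is non-decreasing, we obtain
$$
\int_0^tm(s)\,\frac{ds}s\le(\log4)\sum_{j\ge0}m(4^{-j}t)\le(60\log4)\,Cg(t)\le c\,g(t).
$$
This is \eqref{test}.

If $C_\infty(f,g)$ is finite, then $c=180\,C_\infty(f,g)$ is admissible for every finite $n$. Since $m_{c,a}$ increases to $m_{c,0}$ as $a\downarrow0$, monotone convergence shows that $c$ is admissible for $n=\infty$. \qquad$\Box$

\vskip 10pt
The process with constant parameters will be used several times.

\vskip 10pt\noindent
{\bf Corollary 2.4.} {\it Let $0<r\le x$, and suppose that $\mu=Nr/x\ge2n$. There is a sequence of the form \eqref{process} such that, for all $g\in\CC$,
$$
\Tr g(S)\le g(4^Nr)+n\,g(8r)\qquad\text{and}\qquad\PP\Big(X\ge\frac x4\,I\Big)\ge1-\frac4\mu .
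$$}

\noindent{\bf Proof.}
Take $t=4^{N-1}r$, $r_i=r$ and $x_i=x$. The $w_i$ increase, so $l(N)=\min(n,\sum\beta_i)$. The variable $\sum\beta_i$ has mean $\mu$ and variance at most $\mu$. By Chebyshev's inequality it is less than $n$ with probability at most $4/\mu$. Now use Proposition 2.3. \qquad$\Box$

\vskip 10pt\noindent
{\bf Proof of Theorem 1.2.}
Every $f\in\CC$ has the form $f(t)=bt+\int\min(t,a)\,d\nu(a)$, where $b\ge0$ and $\nu$ is a positive measure on $(0,\infty)$. Since $\E\Tr X=\E\Tr S$, it is enough to prove the upper bound for $f(t)=\min(t,a)$. Let $W_k=I$ if $\Tr S_k\le a$, and $W_k=0$ otherwise. Then
$$
\Tr f(X)\le n\,f(\Tr S)+\Tr W_NX\qquad\text{and}\qquad\sum_k\Tr W_kB_k\le f(\Tr S).
$$
As $f(\Tr S)\le\Tr f(S)$, Lemma 2.1 gives $C_n(f)\le n+1$.

If $f$ is bounded, Corollary 2.4 shows that
$$
C_n(f)\ge\frac{(1-4/\mu)\,n\,f(x/4)}{\sup f+n\,f(8r)} .
$$
Let $N\to\infty$, then $r\to0$ and $x\to\infty$. \qquad$\Box$

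\vskip 10pt
Here are some applications of the test \eqref{test}. We write $f'$ for the right derivative.

\vskip 10pt\noindent
{\bf Corollary 2.5.} {\it Let $f,g\in\CC$.

{\rm(a)} If $tf'(t)$ is non-decreasing, then $C_\infty(f)\le15$.

{\rm(b)} If $\int_0^tf(s)\,ds/s\le c\,f(t)$ for all $t$, with $c\ge1$, then $C_\infty(f)\le15c$.

{\rm(c)} If $\liminf_{t\to\infty}g(t)/\log t=0$, then $C_\infty(f,g)=\infty$, however small $f$ is.

{\rm(d)} If $f(t)=\log^\alpha(1+t)$ with $0<\alpha<1$, then $C_n(f)/n^{(1-\alpha)/2}$ stays between two positive constants depending only on $\alpha$.}

\vskip 10pt\noindent{\bf Proof.}
When $f=g$ and $c\ge1$, only the pairs with $x>r$ contribute to $m_{c,a}$. For such pairs,
$$
\frac rx\big(f(x)-f(r)\big)\le rf'(r)\le f(r).
$$
Hence $m_{c,a}\le f$, which gives (b). Under the hypothesis of (a) we even have $m_{1,0}(s)\le sf'(s)$, so $c=1$ is admissible.

For (c), given $c$, choose $r$ with $c\,g(r)<f(1)$. Then $m_{c,0}$ is bounded below by a positive constant on $[r,\infty)$. The integral in \eqref{test} therefore grows at least like $\log t$, and $c$ is not admissible.

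For the upper bound in (d), let $c\ge2$ and $a=f(t)/n$, and suppose that $f(x)>cf(r)+ca$. Then $\log(1+r)\le c^{-1/\alpha}\log(1+x)$, so
$$
r\le(1+r)\log(1+r)\le c^{-1/\alpha}\sqrt{1+x}\,\log(1+x).
$$
Also $f(x)\le(ca)^{1-1/\alpha}\log(1+x)$. Consequently $m_{c,a}\le Kc^{-1/\alpha}(ca)^{1-1/\alpha}$, where $K=\sup_{x>0}x^{-1}\sqrt{1+x}\,\log^2(1+x)$ is finite. Use this bound for $s>1$, and use $m_{c,a}(s)\le f(s)\le s^\alpha$ for $s\le1$. The integral in \eqref{test} is then at most
$$
\frac2\alpha\,f(t)+K\Big(\frac{n^{1-\alpha}}{c^2}\Big)^{1/\alpha}c\,f(t).
$$
So $c=\kappa\,n^{(1-\alpha)/2}$ is admissible once $\kappa=\kappa(\alpha)$ is large enough.

For the lower bound we may assume $n\ge4$, since $C_n(f)\ge1$. Apply Corollary 2.4 with $x=4$, $r=n^{-(1-\alpha)/(2\alpha)}$ and $N=\lceil8n/r\rceil$. Then $\E\Tr f(X)\ge nf(1)/2$, while
$$
\Tr f(S)\le(2N)^\alpha+n(8r)^\alpha\le26\,n^{(1+\alpha)/2}. \qquad\Box
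$$

\vskip 20pt\noindent {\large\bf 3. Inequalities for martingales}

\vskip 10pt
Let $M_k=D_1+\dots+D_k$ be a square integrable martingale of $n$-by-$n$ matrices, with $M_0=0$. Put $M=M_N$ and $|M|^2=M^*M$. In this section $S$ denotes the square of the conditioned square function,
$$
S=\sum_{k=1}^N\E_{k-1}|D_k|^2 .
$$

\vskip 5pt\noindent
{\bf Theorem 3.1.} {\it Theorems 1.1 and 1.2 remain true if $C_n(f,g)$ is replaced by the best constant in
$$
\E\Tr f(|M|^2)\le C\,\E\Tr g(S).
$$}

\noindent{\bf Proof.}
The matrices $X_k=|M_k|^2$ and $B_k=\E_{k-1}|D_k|^2$ satisfy \eqref{dom}, so the upper bounds hold.

For the lower bounds, take a sequence \eqref{process} and symmetric signs $\sigma_i$, independent of each other and of the $\beta_j$. Adjoin $\sigma_1,\dots,\sigma_i$ to $\F_i$. Put $D_i=\sigma_i\sqrt{w_i}\,e_{l(i)}v_i^*$ if $\delta_i=1$, and $D_i=0$ otherwise. These are martingale differences, with $|D_i|^2=A_i$ and $D_i^*D_j=0$ for $i\ne j$. Thus $|M|^2=X$, and $S$ is unchanged. No other sequences were needed for the lower bounds, apart from a constant $A_1=sI$, which is replaced by $D_1=\sigma_1\sqrt s\,I$. \qquad$\Box$

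\vskip 10pt
The case $n=\infty$ settles the question for general noncommutative martingales. Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\E_k$ now be the $\tau$-preserving conditional expectations onto an increasing sequence of unital von Neumann subalgebras. Finite martingales in $\mathcal M$, and the operators $M$ and $S$, are defined by the same formulas as before.

\vskip 10pt\noindent
{\bf Theorem 3.2.} {\it Let $f,g\in\CC$. There is a constant $C$ such that
$$
\tau\big(f(|M|^2)\big)\le C\,\tau\big(g(S)\big)
$$
for all finite martingales starting at $0$ in all such algebras if and only if, for some $c>0$,
$$
\int_0^t\ \sup_{0<r\le s,\ x>0}\ \frac rx\big(f(x)-c\,g(r)\big)_+\ \frac{ds}s\le c\,g(t)\qquad\text{for all }t>0 .
$$
The best constant lies between $\gamma_\infty(f,g)/180$ and $5\gamma_\infty(f,g)$.}

\vskip 10pt\noindent{\bf Proof.}
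The martingales used for the lower bound in Theorem 3.1 live on finite probability spaces. They are therefore martingales in finite dimensional algebras with $\tau=\frac1n\E\Tr$, and the lower bound follows.

Conversely, let $c$ be admissible for $n=\infty$. Let $q$ be assigned to $m_{c,0}$ by Lemma 2.2, and let $Q(t)=\int_0^tq$. Then $Q\le4cg$ and $f(x)\le cg(s)+xq(s)$. L\"owner's theorem and Lemma 2.1 hold for operators. So does Klein's principle, since left multiplication by $Y$ and right multiplication by $Z$ are commuting self-adjoint operators on $L_2(\mathcal M,\tau)$. Let $S_k$ be the partial sums of $S$, and put $T_k=S_k+\varepsilon I$ and $W_k=q(T_k)$. Using Lemma 2.1 and \eqref{tangent}, we get
\begin{align*}
\tau\big(f(|M|^2)\big)&\le c\,\tau(g(T_N))+\tau(W_N|M|^2)\\
&\le c\,\tau(g(T_N))+\tau(Q(T_N))\le5c\,\tau(g(T_N)).
\end{align*}
Let $\varepsilon\to0$. \qquad$\Box$

\vskip 10pt
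We return to matrices and consider tail estimates. For $n=1$, Lenglart's inequality [9] gives
$$
\PP(|M|^2>x)\le\PP(S>s)+\frac sx\,\E\min(S/s,1).
$$
So a scalar martingale is small in probability as soon as $S$ is. The matrix version below has a logarithm in place of the minimum. We write $\#(Y>x)$ for the number of eigenvalues of $Y$ exceeding $x$.

\vskip 10pt\noindent
{\bf Proposition 3.3.} {\it For all $x,s>0$,
$$
\E\,\#(|M|^2>x)\le\E\,\#(S>s)+\frac{2s}x\,\E\log\det(I+S/s).
$$
Moreover,
\begin{equation}\label{det}
\E\log\det(I+|M|^2)\le2\,\E\log\det(I+S).
\end{equation}}

\noindent{\bf Proof.}
Use Lemma 2.1 and \eqref{tangent} with $q(v)=1/(s+v)$ and $W_k=q(S_k)$; by continuity, \eqref{tangent} applies here to singular matrices too. For this $q$ the telescoping step is the determinant estimate familiar from Lai and Wei [8]. We obtain
$$
\E\Tr\,(sI+S)^{-1}|M|^2\le\E\log\det(I+S/s).
$$
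Both claims now follow from \eqref{klein} and the scalar inequalities
$$
\mathbf 1_{u>x}\le\mathbf 1_{v>s}+\frac{2s}x\,\frac u{s+v},\qquad\log(1+u)\le\log(1+v)+\frac u{1+v},
$$
which hold for $u,v\ge0$. \qquad$\Box$

\vskip 10pt
No slower growth than that of the logarithm can control a matrix martingale, even qualitatively. Let $\tau=\frac1n\E\Tr$.

\vskip 10pt\noindent
{\bf Corollary 3.4.} {\it For $g\in\CC$, the following are equivalent.

{\rm(a)} For every sequence of finite matrix martingales starting at $0$, of arbitrary sizes, $\tau(g(S))\to0$ implies $\tau(\min(|M|^2,1))\to0$.

{\rm(b)} $\liminf_{t\to\infty}g(t)/\log t>0$.

\noindent If {\rm(b)} fails, then for every $\varepsilon>0$ there is a matrix martingale with $\tau(g(S))\le\varepsilon$ and $\PP(|M|\ge I)\ge1-\varepsilon$.}

\vskip 10pt\noindent{\bf Proof.}
If (b) holds, then $g(t)\ge\kappa\log(1+t)$ on $[0,\infty)$ for some $\kappa>0$. So (a) follows from \eqref{det}.

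Suppose that (b) fails. Choose $r\in(0,1]$ with $g(8r)\le\varepsilon/2$. There are arbitrarily large $N$ with $g(4^N)\le\varepsilon Nr/32$. Take such an $N$, so large that $n=\lfloor Nr/8\rfloor$ satisfies $n\ge Nr/16$ and $n\ge2/\varepsilon$. Apply Corollary 2.4 with $x=4$, and pass to a martingale as in the proof of Theorem 3.1. Then
$$
\tau(g(S))\le g(4^N)/n+g(8r)\le\varepsilon,\qquad\PP(|M|\ge I)\ge1-2/n\ge1-\varepsilon .
$$
In particular (a) fails. \qquad$\Box$

\vskip 10pt
For $g(t)=\min(t,1)$ this says that the conditioned square function of a matrix martingale can be arbitrarily small in measure while, with probability close to one, all singular values of the martingale are at least one.

\vskip 20pt {\bf References}

{\small
\vskip 5pt\noindent [1] T.\ Ando and X.\ Zhan, Norm inequalities related to operator monotone functions, Math.\ Ann.\ 315 (1999) 771--780.

\vskip 5pt\noindent [2] T.\ N.\ Bekjan, Z.\ Chen, M.\ Perrin and Z.\ Yin, Atomic decomposition and interpolation for Hardy spaces of noncommutative martingales, J.\ Funct.\ Anal.\ 258 (2010) 2483--2505.

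\vskip 5pt\noindent [3] R.\ Bhatia, Matrix Analysis, Springer, New York, 1997.

\vskip 5pt\noindent [4] J.-C.\ Bourin and M.\ Uchiyama, A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$, Linear Algebra Appl.\ 423 (2007) 512--518.

\vskip 5pt\noindent [5] J.-C.\ Bourin and T.\ Zhang, Matrix triangle inequalities: past, present, and future, arXiv:2610.30538 (2026).

\vskip 5pt\noindent [6] D.\ L.\ Burkholder, Distribution function inequalities for martingales, Ann.\ Probab.\ 1 (1973) 19--42.

\vskip 5pt\noindent [7] M.\ Junge and Q.\ Xu, Noncommutative Burkholder/Rosenthal inequalities, Ann.\ Probab.\ 31 (2003) 948--995.

\vskip 5pt\noindent [8] T.\ L.\ Lai and C.\ Z.\ Wei, Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems, Ann.\ Statist.\ 10 (1982) 154--166.

\vskip 5pt\noindent [9] E.\ Lenglart, Relation de domination entre deux processus, Ann.\ Inst.\ H.\ Poincar\'e Sect.\ B 13 (1977) 171--179.

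\vskip 5pt\noindent [10] N.\ Randrianantoanina, L.\ Wu and D.\ Zhou, Atomic decompositions and asymmetric Doob inequalities in noncommutative symmetric spaces, J.\ Funct.\ Anal.\ 280 (2021) 108794.
}

\end{document}
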